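\documentclass[11pt,twoside]{amsart}
\usepackage{latexsym,amssymb,amsmath}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\newcommand{\vn}{\operatorname{v}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title[The v-number versus the regularity]
{The v-number versus the regularity of edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how large the v-number of an edge ideal can be in terms of
its regularity. For sequentially Cohen--Macaulay clutters we prove
$\vn(I)\leq 2\reg(S/I)-1$, and we show that equality is attained by
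Cohen--Macaulay clutters of every regularity. For connected
well-covered graphs there is no bound at all: every v-number occurs in
every regularity greater than one. In particular, the collapsibility
number of a simplicial complex is not bounded by any function of its
Leray number, which answers a question of Matou\v{s}ek and Tancer.
\end{abstract}

\maketitle

\section{Introduction}\label{intro-section}

Let $K$ be a field, let $S=K[t_1,\ldots,t_s]$ be standard graded, and
let $I=I(\mathcal{C})$ be the edge ideal of a clutter $\mathcal{C}$ on
the variables of $S$. Thus $I$ is an arbitrary squarefree monomial
ideal, and it is the Stanley--Reisner ideal of the independence complex
$\Delta_\mathcal{C}$. We assume that $I$ is not prime. The
v-\textit{number} of $I$, defined in \cite{CSTVV}, is
$$
\vn(I):=\min\{\deg(f)\mid f \mbox{ is homogeneous and }(I\colon f)
\mbox{ is prime}\}.
$$
We compare it with the Castelnuovo--Mumford regularity $\reg(S/I)$.

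Jaramillo and Villarreal proved that $\vn(I)\leq\reg(S/I)$ when
$\Delta_\mathcal{C}$ is vertex decomposable \cite[Theorem~3.13]{JV}.
They also found a graph, Cohen--Macaulay over $\mathbb{Q}$, with
v-number $3$ and regularity $2$, and asked if $\vn(I)\leq\reg(S/I)+1$
is always true. The inequality $\vn(I)\leq\reg(S/I)$ is now known for
other classes, among them pure shellable complexes \cite{NPV},
bipartite graphs \cite{SS} and ideals of covers of graphs \cite{Saha};
see \cite{KMT,Kotal-Saha} for further comparisons. Civan answered the
question in the negative \cite{Civan}. Starting from a flag
triangulation of the dunce hat, he built connected graphs with v-number
$3n$ and regularity $2n+1$. Joins of dunce hats give v-number $3n$ and
regularity $2n$ \cite[Section~4]{MT}. As far as we know, no ratio larger
than $3/2$ has been found, and no upper bound for the v-number in terms
of the regularity alone has been proved, even for Cohen--Macaulay
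ideals.

Vertex decomposable complexes are sequentially Cohen--Macaulay. Our
first result gives a linear bound on this larger class, and also under
Serre's condition $(S_2)$.

\medskip
\noindent\textbf{Theorem~\ref{upper-bound}.}\textit{ If $S/I$ is
sequentially Cohen--Macaulay or satisfies $(S_2)$, then}
$$\vn(I)\leq 2\reg(S/I)-1.$$

The bound is optimal for every value of the regularity and over every
field. In fact, it is the only constraint.

\medskip
\noindent\textbf{Theorem~\ref{cm-pairs}.}\textit{ Let $v,r$ be positive
integers. There is a Cohen--Macaulay clutter whose edge ideal satisfies
$\vn(I)=v$ and $\reg(S/I)=r$ if and only if $v\leq 2r-1$.}
\medskip

Both hypotheses of Theorem~\ref{upper-bound} cannot be weakened to
unmixedness, whatever function replaces $2r-1$. Recall that a graph is
\textit{well-covered} if its edge ideal is unmixed. All pairs with
$v\leq r$ are realized by connected graphs \cite[Theorem~5.3]{DJS}, and
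the pairs that occur on a fixed number of vertices are studied in
\cite{BMS}. The next result gives the complete list when the number of
vertices is unrestricted.

\medskip
\noindent\textbf{Theorem~\ref{graph-pairs}.}\textit{ Let $v,r$ be
positive integers. There is a connected graph $G$ with $\vn(I(G))=v$ and
$\reg(S/I(G))=r$ if and only if $r\geq 2$ or $v=1$. The graph can be
chosen well-covered and independent of $K$.}
\medskip

Wegner showed that $d$-collapsible complexes are $d$-Leray
\cite{Wegner}. Matou\v{s}ek and Tancer constructed $2d$-Leray complexes
that are not $(3d-1)$-collapsible, and asked whether the collapsibility
number is bounded by a function of the Leray number
\cite[Section~1]{MT}. Civan observed that the v-number is a lower bound
for the collapsibility number \cite{Civan}. Hence the case $r=2$ above
settles their question.

\medskip
\noindent\textbf{Corollary~\ref{collapsibility}.}\textit{ For every $d$
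there is a flag complex that is $2$-Leray over every field and is not
$d$-collapsible.}
\medskip

Theorem~\ref{upper-bound} is proved by counting incidences between
facets and their faces of codimension one. The count is similar in
spirit to the density bound for one-inclusion graphs in \cite{HLW}. The
other two theorems come from explicit inductive constructions, analyzed
with the usual Mayer--Vietoris sequence of a graph of spaces. One case
is left open. The extremal complexes of Theorem~\ref{cm-pairs} need not
be flag, so for Cohen--Macaulay \textit{graphs} of regularity $r\geq 3$
we only know that the largest v-number lies between
$\lfloor 3r/2\rfloor$ and $2r-1$ (Example~\ref{example-cm-graphs}).

Our general references are \cite{BH} for commutative algebra and
\cite{Stanley} for Stanley--Reisner rings.

\section{Preliminaries}\label{prelim-section}

This section fixes notation and collects the standard facts used later.
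All complexes are finite. For a simplicial complex $\Delta$ we write
$\vn(\Delta)$ for $\vn(I_\Delta)$ and $\reg(\Delta)$ for
$\reg(K[\Delta])$. The join is denoted by $*$, and a set of vertices
also stands for the simplex that it spans. A face is \textit{free} if
exactly one facet contains it.

\begin{lemma}{\rm(\cite[Theorem~3.5]{JV}, \cite[Section~3]{Civan})}
\label{free-face}
$\vn(\Delta)$ is the least number of vertices of a free face of
$\Delta$.
\end{lemma}

The \textit{degree} of a facet $F$, denoted $\deg(F)$, is the number of
vertices $x\in F$ such that $F\setminus\{x\}$ lies in a facet other than
$F$. A free face contained in $F$ must contain all these vertices.
Therefore
\begin{equation}\label{v-degree}
\vn(\Delta)\geq\min\{\deg(F)\mid F\mbox{ is a facet of }\Delta\}.
\end{equation}

By Hochster's formula, $\reg(\Delta)$ is the least $r$ such that all
induced subcomplexes of $\Delta$ have zero reduced homology over $K$ in
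dimensions $\geq r$. That is, $\reg(\Delta)$ is the \textit{Leray
number} of $\Delta$ over $K$. In particular it does not increase on
passing to an induced subcomplex. Both $\vn$ and $\reg$ are additive on
joins \cite[Propositions~2.2 and 3.8]{JV}.

For a subcomplex $\Gamma\subset\Delta$, possibly void, we set
$K[\Delta,\Gamma]:=I_\Gamma/I_\Delta$. The monomials whose support is a
face of $\Delta$ not in $\Gamma$ form a $K$-basis of this module. We
regard these modules over any polynomial ring that contains the relevant
variables, letting the other variables act as zero. This does not affect
dimension, depth or regularity.

\begin{definition}
A finitely generated graded module has \textit{type} $(d,r)$ if it is
zero, or it is Cohen--Macaulay of dimension $d$ and regularity at most
$r$. A complex $\Delta$ has type $(d,r)$ if $K[\Delta]$ does.
\end{definition}

\begin{lemma}\label{types} The following hold.
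\begin{enumerate}
\item[\rm(a)] An extension of two modules of type $(d,r)$ has type
$(d,r)$.
\item[\rm(b)] The kernel of a surjection from a module of type $(d,r)$
onto a Cohen--Macaulay module of dimension $d$ has type $(d,r)$.
\item[\rm(c)] The tensor product over $K$ of modules of types $(d,r)$
and $(d',r')$, in disjoint sets of variables, has type $(d+d',r+r')$.
\item[\rm(d)] Suppose that the faces of $\Delta$ not in $\Gamma$ are
exactly the faces of a join $\sigma*L$ that contain $\sigma$. If
$\sigma*L$ has type $(d,r)$, then $K[\Delta,\Gamma]$ has type
$(d,r+|\sigma|)$.
\end{enumerate}
\end{lemma}

\begin{proof} A module $M$ has type $(d,r)$ if and only if
$H^i_\mm(M)=0$ for $i\neq d$ and $H^d_\mm(M)$ vanishes in degrees
greater than $r-d$. So (a) and (b) follow from the long exact sequence
of local cohomology. For (c), tensor the minimal free resolutions. In
(d) one has $K[\Delta,\Gamma]\simeq K[\sigma*L](-|\sigma|)$.
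\end{proof}

A complex $Y$ is \textit{colored} by a set $J$ if each vertex has a
color in $J$ and each facet has exactly one vertex of each color. For
$J'\subset J$, let $Y_{J'}$ be the subcomplex induced on the vertices
with colors in $J'$. The next lemma combines Stanley's rank selection
theorem with Hochster's formula.

\begin{lemma}\cite[Theorem~III.4.5]{Stanley}\label{rank-selection}
If $Y$ is colored by $J$ and has type $(|J|,r)$, then $Y_{J'}$ has type
$(|J'|,r)$ for all $J'\subset J$.
\end{lemma}

\begin{lemma}\label{gluing}
Let $Q$ be a finite directed graph. Suppose given a complex $\Delta_q$
for each vertex $q$ of $Q$, and a subcomplex
$W_e\subset\Delta_q\cap\Delta_{q'}$ for each arc $e=(q,q')$. Let
$\Gamma$ be a subcomplex of $\Delta:=\bigcup_q\Delta_q$. For a face
$\sigma$, let $Q_\sigma$ be the subgraph formed by the $q$ with
$\sigma\in\Delta_q$ and the $e$ with $\sigma\in W_e$. If $Q_\sigma$ is a
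tree for all $\sigma\in\Delta\setminus\Gamma$, there is an exact
sequence
$$
0\longrightarrow K[\Delta,\Gamma]\longrightarrow
\bigoplus_q K[\Delta_q,\Delta_q\cap\Gamma]\longrightarrow
\bigoplus_e K[W_e,W_e\cap\Gamma]\longrightarrow 0.
$$
\end{lemma}

\begin{proof} The first map is restriction, and the second takes the
difference of the restrictions from the two ends of each arc. In the
multidegree of a monomial with support
$\sigma\in\Delta\setminus\Gamma$, the sequence is the augmented cochain
complex of the tree $Q_\sigma$. In the other multidegrees it is zero.
\end{proof}

\section{The v-number of a sequentially Cohen--Macaulay ideal}
\label{upper-section}

In this section we prove the upper bound. We begin with a standard
estimate for the first Hilbert coefficient.

\begin{lemma}\label{hilbert}
Let $M\neq 0$ be a finitely generated graded module with Hilbert series
$h(z)/(1-z)^d$, where $d=\dim(M)$, and let $\reg(M)\leq r$. Then
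$h'(1)\leq r\,h(1)$. If $M$ is a quotient of $S$, then
$h'(1)\leq r(h(1)-1)$.
\end{lemma}

\begin{proof} We may assume that $K$ is infinite. We use induction on
$d$. If $d=0$, then $h(z)=\sum_{i\leq r}\dim_K(M_i)z^i$ and both
inequalities are clear. Let $d\geq 1$ and $\overline{M}=M/H^0_\mm(M)$.
The numerator $\overline{h}$ of the Hilbert series of $\overline{M}$
satisfies $h=\overline{h}+(1-z)^dg$, where $g$ has nonnegative
coefficients. Thus $h(1)=\overline{h}(1)$ and
$h'(1)\leq\overline{h}{}'(1)$. Pick a linear form $\ell$ that is regular
on $\overline{M}$. The module $\overline{M}/\ell\overline{M}$ has
dimension $d-1$, numerator $\overline{h}$ and regularity at most $r$,
and it is a quotient of $S$ if $M$ is. The result follows by induction.
\end{proof}

\begin{theorem}\label{upper-bound}
Let $I\subset S$ be a squarefree monomial ideal that is not prime. If
$S/I$ is sequentially Cohen--Macaulay or satisfies $(S_2)$, then
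$$\vn(I)\leq 2\reg(S/I)-1.$$
\end{theorem}

\begin{proof} Write $I=I_\Delta$ and $r=\reg(\Delta)$. As $I$ is not
prime, $r\geq 1$. Let $d$ be the least size of a facet, let
$F_1,\ldots,F_N$ be the facets of size $d$, let $\Gamma$ be generated by
the other facets, and set $M=K[\Delta,\Gamma]$. We use two facts.
\begin{enumerate}
\item[(i)] $\reg(M)\leq r$.
\item[(ii)] Any two faces of size $d$ that contain a face $\sigma$ are
joined by a chain of faces of size $d$ containing $\sigma$, in which
consecutive members share $d-1$ vertices.
\end{enumerate}

If $K[\Delta]$ satisfies $(S_2)$, then $\Delta$ is pure and
$M=K[\Delta]$, and (ii) is Hartshorne's connectedness theorem
\cite{Hartshorne} applied to the link of $\sigma$. Suppose that
$K[\Delta]$ is sequentially Cohen--Macaulay. Then $M$ is the first term
of its defining filtration \cite[Section~III.2]{Stanley}. Thus $M$ is
Cohen--Macaulay of dimension $d$, and $K[\Delta]/M$ is zero or has depth
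greater than $d$. Hence $H^d_\mm(M)\simeq H^d_\mm(K[\Delta])$, which
gives (i). The pure skeleta of $\Delta$ are Cohen--Macaulay
\cite[Theorem~3.3]{Duval}. In particular so is the $(d-1)$-skeleton, and
(ii) follows as before.

The Hilbert series of $M$ is $h(z)/(1-z)^d$, where
$h(z)=\sum_{\sigma\in\Delta\setminus\Gamma}z^{|\sigma|}
(1-z)^{d-|\sigma|}$. For a face $\rho$ of size $d-1$, let $m(\rho)$ be
the number of the $F_i$ that contain $\rho$, and set
$A=\sum_{\rho\in\Gamma}m(\rho)$. Since $\sum_\rho m(\rho)=dN$, we get
$$
h(1)=N\quad\mbox{and}\quad
h'(1)=dN-\sum_{\rho\notin\Gamma}1=A+\sum_{\rho\notin\Gamma}(m(\rho)-1).
$$
Using that $m\leq 2(m-1)$ for $m\geq 2$, we obtain
$$
\sum_{i=1}^N\deg(F_i)=A+\sum_{\rho\notin\Gamma,\ m(\rho)\geq 2}m(\rho)
\leq 2h'(1)-A.
$$
If $\Delta$ is pure, Lemma~\ref{hilbert} gives $h'(1)<rN$. If not, it
gives $h'(1)\leq rN$, and $A\geq 1$ because, by (ii) with
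$\sigma=\emptyset$, some $F_i$ shares $d-1$ vertices with a face of
$\Gamma$. In both cases $\sum_i\deg(F_i)<2rN$. Hence some $F=F_i$ has
degree at most $2r-1$.

Let $\sigma$ be the set of $x\in F$ such that $F\setminus\{x\}$ lies in
another facet, so that $|\sigma|\leq 2r-1$. By Lemma~\ref{free-face} it
suffices to show that $\sigma$ is free. If $\sigma$ lies in a facet
other than $F$, then it lies in a face of size $d$ other than $F$. By
(ii), it then lies in a face $F'$ of size $d$ with
$F\cap F'=F\setminus\{x\}$ for some $x$. Now $x\notin\sigma$ because
$\sigma\subset F'$, while $x\in\sigma$ by the definition of $\sigma$.
This is a contradiction.
\end{proof}

\begin{corollary}
If $I\subset S$ is a Cohen--Macaulay monomial ideal that is not prime,
then $\vn(I)\leq 2\reg(S/I)-1$.
\end{corollary}

\begin{proof} Polarization preserves the regularity and the
Cohen--Macaulay property. It also preserves the v-number of a monomial
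ideal without embedded primes \cite[Section~3]{SS}.
\end{proof}

\section{Cohen--Macaulay ideals with largest v-number}
\label{sharp-section}

In this section we show that Theorem~\ref{upper-bound} is optimal. The
idea is as follows. Joining a complex with a path of facets adds $1$ to
the regularity and $2$ to the degrees, except over the two ends of the
path. We arrange many such joins around a closed path, in such a way
that the ends of each one are traversed by the others.

A \textit{gallery} in a colored complex is a sequence of facets in which
consecutive members differ in exactly one vertex. The color of this
vertex is the color of the step. A gallery is \textit{non-revisiting} if
the facets that contain any given vertex are consecutive. It is
\textit{direct} if, in addition, consecutive steps have different
colors. Every non-revisiting gallery can be shortened to a direct one
with the same ends, by deleting facets that lie between two steps of the
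same color.

We use the same symbol for a gallery and the complex that it generates.
Each step of a non-revisiting gallery brings in a new vertex, and the
new faces are those that contain it. So, by Lemma~\ref{types}(a),(d), a
non-revisiting gallery with $D$ colors has type $(D,1)$.

\begin{definition}
A complex $Y$ colored by $J$ is $r$-\textit{extremal} if:
\begin{enumerate}
\item[(E1)] $Y$ has type $(|J|,r)$;
\item[(E2)] every facet has degree at least $2r-1$;
\item[(E3)] there is a facet, called the \textit{root}, from which every
facet can be reached by a direct gallery.
\end{enumerate}
\end{definition}

These properties are preserved by taking a cone whose apex has a new
color. A color that belongs to a single vertex is a \textit{cone color}.

Let $r\geq 2$. Let $Y$ and $Y'$ be vertex-disjoint $(r-1)$-extremal
complexes colored by $\{1,\ldots,D\}$, with roots $a$ and $b$, such that
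$1$ and $D$ are cone colors of both. Subscripts such as ``$\leq c$'' and
``$>c$'' indicate restriction to those colors. We set
$$
\Sigma(Y,Y'):=\bigcup_{c=0}^D\,(b_{\leq c}*Y_{>c})\ \cup\
\bigcup_{c=0}^D\,(Y'_{\leq c}*a_{>c}).
$$
To each facet of $Y$ or $Y'$ we assign a gallery from $a$ to $b$, called
its \textit{route}. The route of $x\in Y$ follows a direct gallery in
$Y$ from $a$ to $x$, and continues with $b_{\leq c}\cup x_{>c}$ for
$c=1,\ldots,D$. The route of $x'\in Y'$ begins with
$x'_{\leq c}\cup a_{>c}$ for $c=0,\ldots,D$, and continues along a
direct gallery in $Y'$ from $x'$ to $b$. The roots $a$ and $b$ have the
same route $\Pi$, whose facets are the sets $b_{\leq c}\cup a_{>c}$.

\begin{lemma}\label{transition} Let $\Sigma=\Sigma(Y,Y')$.
\begin{enumerate}
\item[\rm(a)] $\Sigma$ has type $(D,r)$, and its subcomplex induced on
$a\cup b$ is $\Pi$.
\item[\rm(b)] Every route is direct, and every facet of $\Sigma$ lies on
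a route.
\item[\rm(c)] A face of $\Sigma$ with a vertex in $V(Y)\setminus a$ has
no vertex in $V(Y')\setminus b$, and either it is a face of $Y$ or it
meets $b$. The same holds with $(Y,a)$ and $(Y',b)$ interchanged.
\end{enumerate}
\end{lemma}

\begin{proof} Let $\Sigma_1$ and $\Sigma_2$ be the two unions that
define $\Sigma$. Each of them induces $\Pi$ on $a\cup b$, and
$\Sigma_1\cap\Sigma_2=\Pi$. Build $\Sigma_1$ from $Y$ by adding
$b_{\leq c}*Y_{>c}$ for $c=1,\ldots,D$ in turn. The new faces at step
$c$ are those that contain the vertex of $b$ of color $c$. By
Lemmas~\ref{rank-selection} and \ref{types}(a),(d), $\Sigma_1$ has type
$(D,r)$. By symmetry so does $\Sigma_2$. Then
$K[\Sigma,\Sigma_1]=K[\Sigma_2,\Pi]$ has type $(D,r)$ by
Lemma~\ref{types}(b), and (a) follows.

Routes are non-revisiting because $Y$ and $Y'$ have no common vertex. At
the junction of the two parts of a route, one of the two steps has color
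$1$ or $D$, and no step inside $Y$ or $Y'$ has such a color. So routes
are direct. The remaining assertions are immediate from the definitions.
\end{proof}

Next we define a base complex. For $d\geq 2$, consider the
non-increasing words $w\in\{0,1,2\}^d$ other than $0^d$ and $2^d$, where
exponents denote repeated letters. Identify $w$ with the set
$\{(c,w_c)\mid 1\leq c\leq d\}$, and give the vertex $(c,u)$ the color
$c$. Let $B$ be the complex with these facets.

\begin{lemma}\label{base}
The complex $B$ has type $(d,2)$. Every facet can be reached from
$10^{d-1}$ by a gallery in which each step raises one letter by one.
\end{lemma}

\begin{proof} For the second assertion, repeatedly lower the last
nonzero letter. For the first, order the words by the sum of their
letters, breaking ties arbitrarily. Let $R(w)$ be the set of vertices
$(c,w_c)$ such that lowering $w_c$ by one gives a facet of $B$. Such a
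$c$ ends a run of nonzero letters, so $|R(w)|\leq 2$. A face of $w$ that
does not contain $R(w)$ lies in an earlier facet. Conversely, if $w'$
precedes $w$, then $w'_c<w_c$ for some $c$, and we may take $c$ to be
the last position of a run of $w$. Then $(c,w_c)\in R(w)\setminus w'$.
Thus the new faces of $w$ are exactly those that contain $R(w)$, and
Lemma~\ref{types}(a),(d) applies.
\end{proof}

\begin{construction}\label{construction}
Let $r\geq 2$ and let $Y$ be an $(r-1)$-extremal complex with $D$ colors
and $N$ facets. Set $m=4N+1$ and $d=2m(D+2)+4$, and let $B$ be as above.
An interval $[p,q]\subset\{1,\ldots,d\}$ is \textit{admissible} if it
has at least $d/2$ elements. Fix one, and split it into consecutive
intervals, called \textit{blocks},
$$J_0=\{p\},\ J_1,\ \ldots,\ J_m,\ J_{m+1}=\{q\},$$
with $|J_k|\geq D+2$ for $1\leq k\leq m$.

\smallskip
\textit{The tour.} The \textit{move} $(j\colon u\to u')$ changes the
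letter $u$ to $u'$ at the positions of $J_j$, one at a time, from left
to right if $u<u'$ and from right to left if $u>u'$. Starting at
$2^{p-1}10^{d-p}$, perform the moves
\begin{gather*}
(1\colon 0\to 1),\ldots,(m+1\colon 0\to 1),\quad
(0\colon 1\to 2),\ldots,(m\colon 1\to 2),\\
(m+1\colon 1\to 0),\quad (m\colon 2\to 0),\ldots,(1\colon 2\to 0),\quad
(0\colon 2\to 1).
\end{gather*}
This is a closed gallery in $B$. Its facets are the words
\begin{gather*}
2^{p-1}1^{l}0^{d-p-l+1}\ \ (1\leq l\leq q-p+1),\\
2^i1^{q-i}0^{d-q}\ \ (p-1\leq i\leq q-1),\qquad
2^i0^{d-i}\ \ (p\leq i\leq q-1).
\end{gather*}
Every facet $2^i1^l0^{d-i-l}$ of $B$ lies on the tour of some admissible
interval. Indeed, take $[1,d]$ if $l=0$, take $[i+1,d]$ if $l\geq 1$ and
$i\leq d/2$, and take $[1,i+l]$ otherwise. Inspection of the list of
moves, read cyclically, shows:
\begin{enumerate}
\item[$(*)$] Consecutive moves concern different blocks. For
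$1\leq k\leq m$, during the moves strictly between two successive moves
of $J_k$, no position returns to a letter that it has left.
\end{enumerate}
Number the moves cyclically, and let $w_\mu$ be the facet just before
the move $\mu$. We write $w_\mu^{(j)}$ for $w_\mu$ without its vertices
of colors in $J_j$, and $w_\mu^{(j,k)}$ for $w_\mu$ without those of
colors in $J_j\cup J_k$.

\smallskip
\textit{The copies of $Y$.} For $1\leq k\leq m$ and $u\in\{0,1,2\}$, let
$Y_{k,u}$ be a copy of an iterated cone over $Y$, colored by $J_k$ so
that the first and last elements of $J_k$ are cone colors. Identify its
root with $\{(c,u)\mid c\in J_k\}$. Its other vertices are \textit{new}
and form a set $V_{k,u}$, and these sets are pairwise disjoint. Number
the facets of $Y_{k,u}$ from $1$ to $N$. Let $Y_k^\mu$ be the $Y_{k,u}$
whose root is contained in $w_\mu$, and let $a_k^\mu$ be that root.

\smallskip
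\textit{The routes.} Let $\mu=(j\colon u\to u')$. If $1\leq j\leq m$,
set $\Sigma_\mu=\Sigma(Y_{j,u},Y_{j,u'})$, with the colors of $J_j$
ordered as in the move. For $1\leq k\leq m$ with $k\neq j$, define
$$
\rho_{\mu,k}=\begin{cases}
\mbox{the route of the $i$-th facet of }Y_{j,u}
 &\mbox{if }k-j\equiv i\pmod m,\ 1\leq i\leq N,\\
\mbox{the route of the $i$-th facet of }Y_{j,u'}
 &\mbox{if }k-j\equiv N+i\pmod m,\ 1\leq i\leq N,\\
\Pi&\mbox{otherwise.}
\end{cases}
$$
Thus every route is used. If $j=0$ or $j=m+1$, let $\Sigma_\mu$, $\Pi$
and all the $\rho_{\mu,k}$ be the one-step gallery given by the move.

\smallskip
\textit{The complex.} With $j$ the block of $\mu$, and $k$ ranging over
$1,\ldots,m$, we set
$$
\Theta_\mu=\Sigma_\mu*w_\mu^{(j)},\qquad
\Delta_\mu=\Theta_\mu\cup\bigcup_{k\neq j}
\bigl(Y_k^\mu*\rho_{\mu,k}*w_\mu^{(j,k)}\bigr),\qquad
W_\mu=\bigcup_{k}\bigl(Y_k^\mu*w_\mu^{(k)}\bigr).
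$$
Note that $W_\mu\subset\Delta_{\mu-1}\cap\Delta_\mu$. Let
$\Delta^{[p,q]}=\bigcup_\mu\Delta_\mu$. Finally, let $X$ be the union of
the $\Delta^{[p,q]}$ over all admissible intervals, using disjoint sets
of new vertices for different intervals. The complex $X$ is colored by
$\{1,\ldots,d\}$. It contains $B$, and by Lemma~\ref{transition}(a) its
faces not in $B$ are those with a new vertex.
\end{construction}

Fix an admissible interval, $1\leq k\leq m$ and $u\in\{0,1,2\}$. Let
$\alpha$ be the move that gives $J_k$ the letter $u$, and let $\beta$ be
the next move of $J_k$. The \textit{line} $L_{k,u}$ is the concatenation
of the galleries $\rho_{\mu,k}*w_\mu^{(j,k)}$ for
$\mu=\alpha+1,\ldots,\beta-1$, where $j$ is the block of $\mu$. It runs
from $w_{\alpha+1}^{(k)}$ to $w_\beta^{(k)}$, and
$Y_{k,u}*L_{k,u}\subset\Delta^{[p,q]}$.

\begin{lemma}\label{lines} Every line is a direct gallery.
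\end{lemma}

\begin{proof} Each route is direct. By $(*)$, the two steps at a
junction of routes have different colors, and no vertex of $B$ is
revisited. A set $V_{j,u'}$ meets $L_{k,u}$ during at most one move.
Indeed, this can only be the move that takes the letter $u'$ from $J_j$
if $k-j$ is congruent to one of $1,\ldots,N$, and only the move that
gives it otherwise. So no new vertex is revisited.
\end{proof}

\begin{proposition}\label{X-type} The complex $X$ has type $(d,r)$.
\end{proposition}

\begin{proof} The module $K[X,B]$ is the direct sum of the modules
$K[\Delta^{[p,q]},\Delta^{[p,q]}\cap B]$. Since $r\geq 2$, by
Lemmas~\ref{base} and \ref{types}(a) it suffices to show that each
summand has type $(d,r)$. Fix $[p,q]$, and let $Q$ be the directed cycle
whose vertices are the moves and whose arc $(\mu-1,\mu)$ carries
$W_\mu$. We claim that $Q_\sigma$ is a tree for every face $\sigma$ of
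$\Delta^{[p,q]}$ with a new vertex.

Case (I): Assume that $\sigma$ meets two different sets $V_{k,u}$ and
$V_{j,u'}$. Then $\sigma$ lies in no $W_\mu$. Suppose that
$\sigma\in\Delta_\mu$. By Lemma~\ref{transition}(c), $j\neq k$, the move
$\mu$ concerns one of these two blocks, say $J_j$, and $\rho_{\mu,k}$
meets $V_{j,u'}$. Hence $k-j$ is congruent to one of $1,\ldots,2N$. As
$m=4N+1$, this is not true of $j-k$, so $\sigma$ determines the block of
$\mu$. The residue of $k-j$ then tells whether $\mu$ gives the letter
$u'$ to $J_j$ or takes it away. Thus $Q_\sigma$ is a single vertex.

Case (II): Assume that all new vertices of $\sigma$ are in $V_{k,u}$.
Let $\alpha,\beta$ be as in the definition of $L_{k,u}$. The set
$V_{k,u}$ occurs only in $\Delta_\alpha,\ldots,\Delta_\beta$ and in
$W_{\alpha+1},\ldots,W_\beta$, so $Q_\sigma$ is a subgraph of a path.
Write $\sigma=\sigma'\cup\tau$, where $\sigma'$ is the part with colors
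in $J_k$.

If $\sigma'\notin Y_{k,u}$, then $\sigma$ can only lie in
$\Delta_\alpha$ or $\Delta_\beta$. If it lies in $\Delta_\alpha$, then
by Lemma~\ref{transition}(c) the face $\sigma'$ has a vertex with the
letter that $J_k$ had before $\alpha$. This letter differs from both
letters of the move $\beta$, so $\sigma\notin\Delta_\beta$. Again
$Q_\sigma$ is a single vertex.

If $\sigma'\in Y_{k,u}$, then membership of $\sigma$ is described by
$\tau$ as follows. For $\mu=\alpha+1,\ldots,\beta$, one has
$\sigma\in W_\mu$ if and only if $\tau\subset w_\mu^{(k)}$. For
$\mu=\alpha+1,\ldots,\beta-1$, one has $\sigma\in\Delta_\mu$ if and only
if $\tau$ lies in a facet of the part of $L_{k,u}$ contributed by $\mu$.
Finally, $\sigma\in\Delta_\alpha$ (resp.\ $\sigma\in\Delta_\beta$) if
and only if $\tau$ lies in the first (resp.\ last) facet of $L_{k,u}$.
By Lemma~\ref{lines}, the facets of $L_{k,u}$ that contain $\tau$ are
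consecutive. Hence $Q_\sigma$ is connected. This proves the claim.

By Lemma~\ref{gluing}, the module $K[\Delta^{[p,q]},\Delta^{[p,q]}\cap
B]$ is the kernel of a surjection
\begin{equation}\label{surjection}
\bigoplus_\mu K[\Delta_\mu,\Delta_\mu\cap B]\longrightarrow
\bigoplus_\mu K[W_\mu,W_\mu\cap B].
\end{equation}
By Lemma~\ref{types}(b), $K[Y_k^\mu,a_k^\mu]$ has type $(|J_k|,r-1)$.
A face of $\Delta_\mu$ not in $\Theta_\mu$ contains a new vertex of
$Y_k^\mu$ for exactly one $k\neq j$, where $j$ is the block of $\mu$. A
similar statement holds for $W_\mu$. Therefore
\begin{align*}
K[\Delta_\mu,\Theta_\mu]&=\bigoplus_{k\neq j}K[Y_k^\mu,a_k^\mu]\otimes_K
K[\rho_{\mu,k}]\otimes_K K[w_\mu^{(j,k)}],\\
K[W_\mu,W_\mu\cap B]&=\bigoplus_{k}K[Y_k^\mu,a_k^\mu]\otimes_K
K[w_\mu^{(k)}].
\end{align*}
By Lemma~\ref{types}(c), these modules have types $(d,r)$ and $(d,r-1)$.
The complex $\Theta_\mu$ has type $(d,r)$ by Lemma~\ref{transition}(a),
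and hence so does $\Delta_\mu$. Since $\Delta_\mu\cap B=\Pi*w_\mu^{(j)}$
has type $(d,1)$, the module $K[\Delta_\mu,\Delta_\mu\cap B]$ has type
$(d,r)$ by Lemma~\ref{types}(b). Applying Lemma~\ref{types}(b) once
more, to Eq.~(\ref{surjection}), completes the proof.
\end{proof}

\begin{proposition}\label{extremal}
For every $r\geq 1$ there is a complex that is $r$-extremal over every
field.
\end{proposition}

\begin{proof} Two isolated vertices of the same color form a
$1$-extremal complex. Let $r\geq 2$, and let $X$ be obtained from an
$(r-1)$-extremal complex by Construction~\ref{construction}. Property
(E1) is Proposition~\ref{X-type}.

(E2): Let $F$ be a facet of $X$. It lies in some $\Delta^{[p,q]}$. We
claim that $F=y\cup E$, where $y$ is a facet of some $Y_{k,u}$ and $E$
is a facet of $L_{k,u}$ other than the first and the last. If
$F=w_\mu$, choose $1\leq k\leq m$ different from the blocks of $\mu-1$
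and $\mu$, and take $y=a_k^\mu$. If $F$ lies in some $\Theta_\mu$ and is
not $w_\mu$ or $w_{\mu+1}$, then by Lemma~\ref{transition}(b) its part
in $\Sigma_\mu$ is an inner facet of some route $\rho_{\mu,k}$, and
again we take $y=a_k^\mu$. Any other facet lies in some
$Y_{k,u}*L_{k,u}$. It does not lie over an end of the line, because
$$
Y_{k,u}*w_{\alpha+1}^{(k)}\subset\Theta_\alpha\quad\mbox{and}\quad
Y_{k,u}*w_\beta^{(k)}\subset\Theta_\beta.
$$
This proves the claim. Inside $Y_{k,u}*L_{k,u}$, at least $2r-3$
vertices of $y$ count towards the degree of $F$. So do two vertices of
$E$, because the line is direct. Thus $\deg(F)\geq 2r-1$.

(E3): We take $10^{d-1}$ as the root. By the claim above, any facet is
of the form $y\cup g\cup w_\mu^{(j,k)}$, with $y$ a facet of $Y_k^\mu$
and $g$ a facet of $\rho_{\mu,k}$. First, using Lemma~\ref{base}, go by
raising letters to whichever of $w_\mu,w_{\mu+1}$ has the smaller letter
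on $J_j$. Second, follow $\rho_{\mu,k}$, forwards or backwards, up to
$g$. Third, follow a direct gallery in $Y_k^\mu$ from its root to $y$.
Each stage is non-revisiting. A vertex that enters in the second stage
is a new vertex with color in $J_j$, or carries the larger letter of the
move. A vertex that enters in the third stage is a new vertex with color
in $J_k$. None of these occurred in an earlier stage. So the gallery is
non-revisiting, and it can be shortened to a direct one.
\end{proof}

\begin{theorem}\label{cm-pairs}
Let $v,r$ be positive integers. There is a Cohen--Macaulay clutter whose
edge ideal $I$ satisfies $\vn(I)=v$ and $\reg(S/I)=r$ if and only if
$v\leq 2r-1$. The clutter can be chosen independent of $K$.
\end{theorem}

\begin{proof} $\Rightarrow$) This is Theorem~\ref{upper-bound}.

$\Leftarrow$) If $X$ is $r$-extremal, then by Eq.~(\ref{v-degree}) and
Theorem~\ref{upper-bound} one has
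$$2r-1\leq\vn(X)\leq 2\reg(X)-1\leq 2r-1.$$
This settles the case $v=2r-1$. For $v=1$, take the boundary of the
$r$-dimensional cross-polytope and add a facet formed by a face of size
$r-1$ and a new vertex. This complex has type $(r,r)$ by
Lemma~\ref{types}(a),(d), its regularity is $r$ by Hochster's formula,
and the new vertex is free. For $2\leq v\leq 2r-2$ we use induction on
$r$: take a complex for the pair $(v-1,r-1)$ and join it with two
isolated vertices.
\end{proof}

\section{Graphs with prescribed v-number and regularity}
\label{graph-section}

A complex is \textit{flag} if every set of pairwise adjacent vertices is
a face. Its Stanley--Reisner ideal is then the edge ideal of its graph
of non-edges, and this graph is well-covered exactly when the complex is
pure. In this section we show how to raise the v-number of a flag
complex while keeping the regularity under control.

\begin{proposition}\label{raising}
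Let $\Delta$ be a pure flag complex that is not a simplex. There is a
pure flag complex $\Delta^+$, with connected graph of non-edges, such
that over every field
$$
\vn(\Delta^+)=\vn(\Delta)+1\quad\mbox{and}\quad
\reg(\Delta)\leq\reg(\Delta^+)\leq\max\{\reg(\Delta),2\}.
$$
\end{proposition}

\begin{proof} Let $V$ be the vertex set of $\Delta$ and let
$F_1,\ldots,F_N$ be its facets. Free groups are residually finite
\cite{LS}. Hence there is a finite group $H$ with generators
$g_1,\ldots,g_N$ such that no nonempty reduced word of length at most
$9$ in the $g_i^{\pm1}$ is the identity. Let $Q$ be the directed Cayley
graph, with arcs $(g,gg_i)$. Its underlying graph is simple and has
girth at least $10$.

For $g\in H$, let $\Delta^g$ be a copy of $\Delta$ on
$V^g=V\times\{g\}$, with facets $F_i^g$. We set
$$
C_h=\bigcup_{i=1}^NF_i^{hg_i^{-1}},\qquad P_h=C_h*\Delta^h,\qquad
\Delta^+=\bigcup_{h\in H}P_h,
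$$
where $C_h$ is regarded as a single simplex. To the arc $e=(g,gg_i)$ we
assign the simplex $W_e=F_i^g$, which lies in $P_g$ and in $P_{gg_i}$.

A vertex $(x,g)$ lies in $P_h$ exactly when $h=g$, or $h=gg_i$ with
$x\in F_i$. These $h$ form a star in $Q$ with center $g$, which we call
the \textit{star} of $(x,g)$. Two stars with different centers share at
most one vertex, since $Q$ has no cycle of length at most $4$ and no
pair of opposite arcs. Therefore a nonempty face $\sigma$ of $\Delta^+$
is of one of two kinds.
\begin{enumerate}
\item[(i)] $\sigma$ meets two different sets $V^g$. Then $\sigma$ lies
in exactly one $P_h$ and in no $W_e$.
\item[(ii)] $\sigma\subset V^g$. Then $\sigma\in\Delta^g$, and
$Q_\sigma$ consists of $g$ and the arcs $(g,gg_i)$ with
$\sigma\subset F_i^g$.
\end{enumerate}
In particular each $\Delta^g$ is an induced subcomplex of $\Delta^+$, so
$\reg(\Delta)\leq\reg(\Delta^+)$.

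In both cases $Q_\sigma$ is a tree. Lemma~\ref{gluing} with
$\Gamma=\{\emptyset\}$ gives an exact sequence of irrelevant ideals
$$
0\longrightarrow K[\Delta^+]_+\longrightarrow\bigoplus_hK[P_h]_+
\longrightarrow\bigoplus_eK[W_e]_+\longrightarrow 0.
$$
Each $P_h$ is an iterated cone over $\Delta$, so the middle term has
regularity at most $\max\{\reg(\Delta),1\}$. The last term has
regularity $1$. Hence $K[\Delta^+]_+$, and with it $K[\Delta^+]$, has
regularity at most $\max\{\reg(\Delta),2\}$.

The sets $C_h\cup F_i^h$ all have the same size, so they are the facets
of $\Delta^+$, and $\Delta^+$ is pure. Let $\sigma$ be a free face
contained in $C_h\cup F_i^h$. Then $\sigma\cap V^h$ is a free face of
$\Delta^h$, for otherwise $\sigma\subset C_h\cup F_j^h$ for some
$j\neq i$. Also $\sigma$ meets $C_h$, because $F_i^h\subset C_{hg_i}$.
Thus $|\sigma|\geq\vn(\Delta)+1$. Conversely, take a smallest free face
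of $\Delta^h$, which is nonempty, and add one vertex of $C_h$. By (i)
the result lies only in $P_h$, and hence in only one facet. By
Lemma~\ref{free-face}, $\vn(\Delta^+)=\vn(\Delta)+1$.

Next we show that $\Delta^+$ is flag. Let $\sigma$ be a nonempty set of
pairwise adjacent vertices. Their stars intersect pairwise, so they all
lie in the ball of radius $3$ about one of the centers. This ball
induces a tree, and pairwise intersecting subtrees of a tree have a
common vertex $h$. Thus $\sigma\subset C_h\cup V^h$. As $\Delta^h$ is
flag and induced, $\sigma\cap V^h\in\Delta^h$. Hence $\sigma\in P_h$.

Finally, a shortest cycle of $Q$ contains two vertices $g,g'$ at
distance at least $5$. Adjacent vertices of $\Delta^+$ have stars whose
centers are at distance at most $2$. So, for $x\in V$, the vertices
$(x,g)$ and $(x,g')$ are not adjacent and have no common neighbor in
$\Delta^+$. In the graph of non-edges they are adjacent, and every other
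vertex is adjacent to one of them. This graph is therefore connected.
\end{proof}

\begin{theorem}\label{graph-pairs}
Let $v,r$ be positive integers. There is a connected graph $G$ with
$\vn(I(G))=v$ and $\reg(S/I(G))=r$ if and only if $r\geq 2$ or $v=1$.
The graph can be chosen well-covered and independent of $K$.
\end{theorem}

\begin{proof} $\Rightarrow$) If $r=1$, then $I(G)$ has a linear
resolution, and $v=1$ by \cite[Proposition~3.19]{JV}.

$\Leftarrow$) A single edge realizes $v=r=1$. Let $r\geq 2$, and let
$\Delta$ be the disjoint union of the boundary of the $r$-dimensional
cross-polytope and a simplex with $r$ vertices. It is pure and flag, and
its graph of non-edges is connected. By Hochster's formula
$\reg(\Delta)=r$, and $\vn(\Delta)=1$ because the vertices of the
simplex are free. Now apply Proposition~\ref{raising} $v-1$ times.
\end{proof}

An \textit{elementary $d$-collapse} deletes all faces that contain a
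given free face with at most $d$ vertices. A complex is
$d$-\textit{collapsible} if a sequence of these operations reduces it to
the void complex, and it is $d$-\textit{Leray} if its Leray number is at
most $d$.

\begin{corollary}\label{collapsibility}
For every $d$ there is a flag complex that is $2$-Leray over every field
and is not $d$-collapsible.
\end{corollary}

\begin{proof} Take the independence complex of the graph given by
Theorem~\ref{graph-pairs} for $v=d+1$ and $r=2$. By
Lemma~\ref{free-face} it admits no elementary $d$-collapse.
\end{proof}

\section{Examples}

\begin{example}\label{example-cm-graphs}
Let $\Delta$ be the flag triangulation of the dunce hat used in
\cite[Section~4]{Civan}. It is Cohen--Macaulay over every field, with
$\vn(\Delta)=3$ and $\reg(\Delta)=2$. So for $r=2$ the bound of
Theorem~\ref{upper-bound} is attained by a graph, as it is over
$\mathbb{Q}$ by \cite[Example~5.3]{JV}. Take the join of
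$\lfloor r/2\rfloor$ copies of $\Delta$ and, if $r$ is odd, of two
isolated vertices. This gives a Cohen--Macaulay graph with regularity
$r$ and v-number $\lfloor 3r/2\rfloor$. We do not know whether a
Cohen--Macaulay graph can attain $2r-1$ when $r\geq 3$.
\end{example}

\begin{example}
Apply Proposition~\ref{raising} once to the complex $\Delta$ of
Example~\ref{example-cm-graphs}. The result is the independence complex
of a connected well-covered graph $G$ with
$$\vn(I(G))=4\quad\mbox{and}\quad\reg(S/I(G))=2.$$
Thus the inequality $\vn(I)\leq\reg(S/I)+1$ considered in \cite{JV}
already fails in regularity $2$. By Theorem~\ref{upper-bound}, the ring
$S/I(G)$ does not satisfy $(S_2)$.
\end{example}

\end{document}
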